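\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divrg}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Sharp boundary regularity for the optimal three spheres inequality for clamped Kirchhoff-Love plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We characterize the moduli of continuity $\omega$ for which the solutions of the Kirchhoff-Love plate's equation, clamped along a $C^{1,\omega}$ arc, satisfy the three spheres inequality at the boundary with optimal exponent. We do the same for the doubling inequality and for the Strong Unique Continuation Property at the Boundary (SUCPB). The three conditions are different, and none of them is the Dini condition. We also prove a doubling estimate on arbitrary Lipschitz boundaries, which gives the SUCPB in convex domains and at corners. The shear modulus need only be Lipschitz continuous, and the other Lam\'e modulus is never differentiated.

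\section{Introduction}

This paper determines how smooth the clamped edge of a plate must be for quantitative unique continuation to hold up to that edge. The transversal displacement $v$ of a thin isotropic plate with middle plane $\Omega\subset\R^2$, clamped along $\Gamma\subset\partial\Omega$, satisfies
\begin{equation}\label{plate}
\begin{cases}
L(v):=\divrg\divrg\big(B(1-\nu)\nabla^2v+B\nu\Delta v\,I_2\big)=0&\text{in }\Omega,\\
v=\dfrac{\partial v}{\partial n}=0&\text{on }\Gamma,
\end{cases}
\end{equation}
where $B$ is the bending stiffness and $\nu$ is Poisson's coefficient. Let $0\in\Gamma$ and $V(r)=\int_{B_r\cap\Omega}v^2$. The SUCPB at $0$ is the implication
\begin{equation}\label{sucpb}
V(r)=O(r^k)\ \text{ as }r\to0,\text{ for every }k\quad\Longrightarrow\quad v\equiv0 .
\end{equation}
Its quantitative forms, the three spheres and doubling inequalities, lead to logarithmic stability in inverse problems with unknown boundaries \cite{ABRV}, \cite{MRV1}.

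For harmonic functions vanishing on $\Gamma$, the SUCPB holds in convex domains \cite{AEK} and in $C^{1,\rm Dini}$ domains \cite{AE}, \cite{KN}; see \cite{JT} for recent work on $C^1$ domains. For plates the first result is due to Alessandrini, Rosset and Vessella \cite{ARV}. Assuming $\Gamma\in C^{6,\alpha}$ and $B,\nu\in C^4$, they proved that, for $0<r_1<r_2<cr_0$,
\begin{equation}\label{TS}
V(r_2)\le C\Big(\frac{r_0}{r_2}\Big)^CV(r_1)^\theta\,V(r_0)^{1-\theta},\qquad \theta=\frac{\log(cr_0/r_2)}{\log(r_0/r_1)} .
\end{equation}
Under the same hypotheses, Morassi, Rosset and Vessella \cite{MRV2} obtained the doubling inequality
\begin{equation}\label{DB}
V(2r)\le(C\mathcal F)^C\,V(r)\quad\text{for }0<r<cr_0,\qquad \mathcal F=\frac{V(r_0)}{V(cr_0)} .
\end{equation}
Supported plates are treated in \cite{MRSV}. Liu, Tian and Yang \cite{LTY} recently proved boundary doubling for clamped eigenfunctions of $\Delta^2$ in $C^\infty$ domains of any dimension. All these works on plates reflect the solution across a smooth boundary.

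Suppose that the tangent to $\Gamma$ has modulus of continuity $\omega$. Our main result, Theorem \ref{main}, gives three equivalences:
\begin{align}
\eqref{TS}\text{ holds}&\iff\sup_{0<\delta<1}\int_{e^{-1/\delta}}^{\delta}\omega(s)\log\frac1s\,\frac{ds}s<\infty,\tag{$D_1$}\label{D1}\\
\eqref{DB}\text{ holds}&\iff\sup_{0<\delta<1}\int_{e^{-1/\delta}}^{\delta}\omega(s)\,\frac{ds}s<\infty,\tag{$D_0$}\label{D0}\\
\eqref{sucpb}\text{ holds}&\iff\liminf_{\delta\to0}\frac1{\log\log(1/\delta)}\int_\delta^1\omega(s)\,\frac{ds}s=0.\tag{$U$}\label{U}
\end{align}
The labels refer to the conditions on the right. Theorem \ref{lip} leaves the $C^1$ class: it bounds the doubling constant at every point of a Lipschitz boundary. In particular \eqref{DB} holds in convex domains, and \eqref{TS} holds at the corners of curvilinear polygons.

The proof has four steps and uses no reflection of the solution.

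a) As in \cite{ARV}, we flatten the boundary conformally. We first turn \eqref{plate} into a first order system, so that the leading coefficients involve only $B$ and the argument of the derivative of the map. The use of an unknown which absorbs one Lam\'e modulus goes back to work on the Lam\'e system, see \cite{LNUW}.

b) On the resulting strip we use the weights $e^{\tau t}$, where $t$ is comparable to $\log(1/r)$. For a sector we obtain an estimate by the Fourier transform, in the manner of Kondrat'ev \cite{Ko}, keeping track of its dependence on $\tau$.

c) We follow the barycenter of the weighted solution as $\tau$ grows, a device modelled on Wolff's method \cite{Wo}. If the barycenter hardly moves while $\tau$ increases by $m$, a Carleman estimate confines the solution to a boundary layer of width $1/m$. (Weights increasing along the inner normal also appear in \cite{LRR}, \cite{LTY}.) By b), this forces $m/\tau$ to be controlled by the local oscillation of the tangent. We then sum over the scales.

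d) For necessity we use Goursat's representation of biharmonic functions \cite{Mu}. We prescribe one potential and solve the boundary condition for the conformal map. This turns out to be a linear problem.

Section \ref{s2} contains the statements. Step a) is carried out in Section \ref{s3}, and the weighted estimates are proved in Section \ref{s4}. The theorems are proved in Section \ref{s5}. The constructions of the conformal map, of the weight and of the examples are in the Appendix.

\section{Notation and main results}\label{s2}

We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$. We write $B_r$ for the disc of center $0$ and radius $r$, $t_+=\max\{t,0\}$, and $\osc$ for the essential oscillation. Let $r_0>0$, $M_0\ge1$, and let $g$ be a Lipschitz function on $[-r_0,r_0]$ with $g(0)=0$, $|g'|\le M_0$. Set
\[
\Omega_{r_0}=\{|x_1|<r_0,\ g(x_1)<x_2<2M_0r_0\},\qquad\Gamma_{r_0}=\{|x_1|<r_0,\ x_2=g(x_1)\}.
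\]
For a plate of thickness $h_0$ with measurable Lam\'e moduli $\lambda,\mu$,
\[
B=\frac{h_0^3\,\mu(\lambda+\mu)}{3(\lambda+2\mu)},\qquad\nu=\frac{\lambda}{2(\lambda+\mu)} .
\]
We assume that $\mu$ is Lipschitz continuous and that, in $\Omega_{r_0}$,
\[
\mu\ge\alpha_0>0,\qquad2\mu+3\lambda\ge\gamma_0>0,\qquad|\lambda|+|\mu|+r_0|\nabla\mu|\le\Lambda_0 .
\]
Finally, $v\in H^2(\Omega_{r_0})$ is a real weak solution of $L(v)=0$ such that $v$ and $\nabla v$ have zero trace on $\Gamma_{r_0}$, and $V(r)=\int_{B_r\cap\Omega_{r_0}}v^2$. These are our \emph{standing hypotheses}, and $\alpha_0,\gamma_0,\Lambda_0,M_0$ are the \emph{a priori data}. Statements involving $\mathcal F$ concern $v\not\equiv0$; we shall see that $\mathcal F$ is then finite.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. The associated regularity hypothesis is
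\begin{equation}\label{om}
|g'(s)-g'(s')|\le M_0\,\omega\Big(\frac{|s-s'|}{r_0}\Big),\qquad|\lambda(x)-\lambda(x')|\le\Lambda_0\,\omega\Big(\frac{|x-x'|}{r_0}\Big).
\end{equation}
We say that a property \emph{holds for $\omega$} if, for every choice of the a priori data, it holds under the standing hypotheses and \eqref{om}, with constants $c\in(0,1)$ and $C>1$ depending only on those data and on $\omega$.

\begin{theo}[{\bf Sharp regularity of the boundary}]\label{main}
Let $\omega$ be a modulus.
\begin{enumerate}[(i)]
\item The three spheres inequality \eqref{TS} holds for $\omega$ if and only if \eqref{D1} is satisfied.
\item The doubling inequality \eqref{DB} holds for $\omega$ if and only if \eqref{D0} is satisfied.
\item The SUCPB \eqref{sucpb} holds for $\omega$ if and only if \eqref{U} is satisfied.
\end{enumerate}
Each condition is already necessary for the equation $\Delta^2v=0$.
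\end{theo}

\begin{rem}
If $\omega(s)=(\log\frac1s)^{-a}$ near $0$, then \eqref{D1} means $a>2$, while \eqref{D0} and \eqref{U} mean $a>1$. The modulus $(\log\frac1s\,\log\log\frac1s)^{-1}$ satisfies \eqref{U} but not \eqref{D0}. Every Dini modulus satisfies \eqref{D0}, but not conversely. Indeed, let $T_0=1$, $T_{n+1}=e^{T_n}$ and $\omega(s)=\sum_nT_n^{-1}\min\{1,sT_{n+1}\}$. The $n$-th term contributes $1+1/T_n$ to the Dini integral. Its contribution to the integral in \eqref{D0} is at most $1/T_n$ if $T_n\le\log\frac1\delta$, and at most $1/(\delta T_n)$ if $T_n\ge1/\delta$, and at most one $n$ remains.

Necessity in (i) and (ii) concerns the existence of uniform constants, whereas in (iii) we construct a solution vanishing to infinite order. We do not claim that the assumptions on $\lambda,\mu$ are optimal. As in \cite{MRV2}, the constant $c$ may depend on all the a priori data.
\end{rem}

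For Lipschitz boundaries, let $I_k=(e^{-k-2}r_0,e^{-k}r_0)$ for $k\ge0$, and
\[
\varepsilon_k=\osc_{I_k}g'+\osc_{-I_k}g'+\osc_{\{x\in\Omega_{r_0}:\,|x|\in I_k\}}\lambda,\qquad\mathcal S(r)=\sum_{0\le k\le\log(r_0/r)}\varepsilon_k .
\]
A corner at the origin does not contribute to $\varepsilon_k$.

\begin{theo}[{\bf Lipschitz boundaries}]\label{lip}
Under the standing hypotheses there are $c,C$, depending only on the a priori data, such that
\begin{equation}\label{master}
V(2r)\le(C\mathcal F)^{C\exp(C\mathcal S(r))}\,V(r)\qquad\text{for }0<r<cr_0 .
\end{equation}
If moreover
\begin{equation}\label{M1}
\sum_{k\ge0}(1+k)\varepsilon_k\le M_1,
\end{equation}
then \eqref{TS} holds, with constants depending also on $M_1$.
\end{theo}

\begin{cor}[{\bf Convex domains and corners}]
If $g'$ has bounded variation, in particular if $g$ is convex or concave, and $\lambda$ is Dini continuous, then \eqref{DB} and the SUCPB hold. If $g'$ is H\"older continuous on each side of $0$ and $\lambda$ is H\"older continuous, then \eqref{TS} holds.
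\end{cor}

\begin{proof}
In the first case $\sum\varepsilon_k<\infty$, and iterating \eqref{DB} bounds the order of vanishing. In the second case $\varepsilon_k$ decays geometrically.
\end{proof}

From now on $r_0=1$ and $h_0^3=6$. Then $B(1-\nu)=\mu$, and $B$ is a Lipschitz function of $(\lambda,\mu)$, bounded above and away from zero. The letters $c,C$ denote positive constants which may vary between occurrences. They depend on the a priori data, and on $\omega$ or $M_1$ when \eqref{om} or \eqref{M1} is assumed. We write $a\approx b$ for $cb\le a\le Cb$. We shall often use that $\omega(ks)\ge k\omega(s)$ for $0\le k\le1$.

\section{Reduction to a strip}\label{s3}

Extend $g$ to $\R$ by constants, let $\Omega=\{x_2>g(x_1)\}$, and extend $B$ to $\Omega$ by the value $1$. Let
\[
S=\{\zeta=t+iy:\ |y|<\pi/2\},\qquad d=\cos y,\qquad\|U\|_\tau=\|e^{\tau t}U\|_{L^2(S)},
\]
and let $\db=\frac12(\partial_t+i\partial_y)$. To a conformal map $Z:S\to\Omega$ we associate
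\[
A=(A_1,A_2)=\frac1{2B\circ Z}\Big(\frac{\ov{Z'}}{Z'},\,1\Big).
\]
A \emph{model pair} is a pair $A^0=\beta\,(e^{2i(ay+b)},1)$ with constants $a,b\in\R$ and $\beta\ge\inf A_2$. This is the form of $A$ for a homogeneous sector. Given a compact interval $J$, we put
\[
\rho(t)=\dist(t,J),\qquad t_J=(\min J)_+,\qquad E(J)=\inf_{A^0}\|e^{-\rho}(A-A^0)\|_{L^\infty(S)} .
\]

\begin{prop}[{\bf Conformal mapping}]\label{conf}
There are $c_1,\gamma\in(0,1)$, depending only on $M_0$, such that for every $\varrho\in(0,c)$ there is a conformal map $Z$ of $S$ onto $\Omega$ with the following properties, the constants being independent of $\varrho$. Setting $r(t)=|Z(t)|$, we have $r(0)=\varrho$ and
\begin{gather}
|Z(t+iy)|\approx r(t),\qquad ce^{-(t-s)/c_1}\le\frac{r(t)}{r(s)}\le Ce^{-c_1(t-s)}\quad(s\le t),\label{Z1}\\
cd^{\gamma}r(t)\le|Z'|\le Cd^{-\gamma}r(t),\qquad\dist(Z,\partial\Omega)\le Cd|Z'|.\label{Z2}
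\end{gather}
\begin{enumerate}[(i)]
\item There are numbers $o_l\in[0,C]$, $l\in\mathbb Z$, such that $E(J)\le C\sum_le^{-\rho(l)/2}o_l$ for every $J$, and
\[
\sum_{0\le l\le t}o_l\le C+C\mathcal S(r(t)),\qquad\sum_{l\ge0}(1+l)o_l\le C+C\sum_{k\ge0}(1+k)\varepsilon_k .
\]
\item Under \eqref{om}, $E(J)\le C\omega(e^{-ct_J})$. Moreover $|A(\zeta)-A(\zeta')|\le C\omega(|\zeta-\zeta'|^c)$ if $\re\zeta,\re\zeta'\ge0$ and $|\zeta-\zeta'|\le1$.
\item Under \eqref{M1}, or under \eqref{om} with $\int_0^1\omega(s)\,ds/s<\infty$, there is $a\in[c_1,1/c_1]$ such that $r(t)\approx\varrho e^{-at}$ for $t\ge0$.
\end{enumerate}
\end{prop}

The proof is in the Appendix. Let $\Omega^s=Z(S\cap\{t>s\})$ and, for $s\ge0$,
\[
H(s)=\|\nabla^2v\|_{L^2(\Omega^s)} .
\]
By \eqref{Z1} and the inequalities of Poincar\'e and Caccioppoli, the latter of which needs only bounded coefficients,
\begin{equation}\label{HV}
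c\,V(c\,r(s))\le r(s)^4H(s)^2\le C\,V(C\,r(s)).
\end{equation}

\begin{lem}\label{necas}
Let $s\ge-\infty$ and $U\in L^2(\Omega^s)\cap H^1_{\rm loc}(\Omega^s)$. There is $c_U\in\R$, with $c_U=0$ if $s=-\infty$, such that, in $L^2(\Omega^s)$,
\[
\|U-ic_U\|\le C\big(\|\re U\|+\|\dist(\cdot,\partial\Omega)\,U_{\bar z}\|\big).
\]
\end{lem}

\begin{proof}
For finite $s$, the set $\Omega^s$ is the image of a half disc under a quasiconformal map of the plane with dilatation controlled by $M_0$ (see the Appendix). It is therefore a John domain with a controlled constant \cite{GH}. In such a domain each $u\in L^2$ with mean zero equals $\divrg X$ for some $X\in H^1_0$ with $\|\nabla X\|\le C\|u\|$, see \cite{ADM}, \cite{DRS}. Take $u=\im U-c_U$, where $c_U$ is the mean of $\im U$, and test the identity
\[
\nabla u=(-\partial_2\re U+2\im U_{\bar z},\ \partial_1\re U-2\re U_{\bar z})
\]
with $X$. Hardy's inequality $\|X/\dist(\cdot,\partial\Omega)\|\le C\|\nabla X\|$ gives the claim. If $U\in L^2(\Omega)$, the means over $\Omega^s$ tend to $0$ as $s\to-\infty$, and we conclude by Fatou's lemma.
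\end{proof}

\begin{prop}[{\bf A first order system}]\label{system}
Let $0<\eta\le1$, $\varrho=c\eta$ and $t^*\ge4$. There are $w\in H^1_0(S)$ and $G\in L^2(S)$, supported in $\{0\le t\le t^*+1\}$, and $Q\in H^1_{\rm loc}(S)$, such that
\begin{gather}
|\db w-A_1Q-A_2\ov Q|\le G,\label{S1}\\
|\db Q|\le d^{-\gamma}\big(\eta e^{-c_1t_+}|\nabla w|+G\big).\label{S2}
\end{gather}
The function $Q$ is square integrable on bounded sets, vanishes for $t>t^*+1$, and is a constant multiple of $Z'$ for $t<0$. For $\tau>0$ and $1\le s\le t^*$,
\begin{equation}\label{GH}
\|G\|_\tau\le Ce^\tau\big(H(0)+e^{\tau t^*}H(t^*)\big),\qquad e^{\tau s}H(s)\le C\|\nabla w\|_\tau+e^{\tau t^*}H(t^*).
\end{equation}
\end{prop}

\begin{proof}
Put $p=B\Delta v$ and $X=(\nabla^2v-\Delta v\,I_2)\nabla\mu$. The rows of $\nabla^2v-\Delta v\,I_2$ are divergence free, so
\[
0=L(v)=\Delta p+\divrg\divrg\big(\mu(\nabla^2v-\Delta v\,I_2)\big)=\divrg(\nabla p+X).
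\]
Hence $p\in H^1_{\rm loc}$ and $\nabla p+X=(\partial_2\tilde p,-\partial_1\tilde p)$ for a real function $\tilde p$. Since $\Omega_1$ is a Lipschitz domain and $\nabla\tilde p\in H^{-1}(\Omega_1)$, we have $\tilde p\in L^2(\Omega_1)$. The function $P=p+i\tilde p$ satisfies
\begin{equation}\label{phys}
4v_{z\bar z}=\frac{P+\ov P}{2B},\qquad2|P_{\bar z}|=|X|\le C|\nabla^2v| .
\end{equation}
By Lemma \ref{necas} we can normalize $\tilde p$ so that $\|P\|_{L^2(\Omega^{t^*})}\le CH(t^*)$, and find a real $c_P$ with $\|P-ic_P\|_{L^2(\Omega^0)}\le CH(0)$. Let $P_0=ic_P$ for $t<2$ and $P_0=0$ for $t\ge2$. Let $\chi(t)$ be a cutoff function equal to $1$ on $[1,t^*]$, supported in $(0,t^*+1)$, with $|\chi'|\le2$. Define
\begin{gather*}
w=4\chi\,v_z\circ Z,\qquad Q=Z'\big(\chi\,P\circ Z+(1-\chi)P_0\big),\\
G=C|\chi'|\big(|v_z\circ Z|+|Z'|\,|P\circ Z-P_0|\big).
\end{gather*}
Since $\re(Q/Z')=\chi\,p\circ Z$, the chain rule and \eqref{phys} give \eqref{S1} and
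\[
|\db Q|\le C\chi|Z'|\,|\nabla(v_z\circ Z)|+|\chi'|\,|Z'|\,|P\circ Z-P_0| .
\]
For $t\ge0$ we have $|Z'|\le C\varrho e^{-c_1t}d^{-\gamma}$, and \eqref{S2} follows. The conformal invariance of the Dirichlet integral and Poincar\'e's inequality in $y$ give $w\in H^1_0(S)$ and \eqref{GH}.
\end{proof}

\section{Preliminary results}\label{s4}

In this section the constants do not depend on $\eta$ or $t^*$, and $\|\cdot\|$ is the norm of $L^2(S)$.

\begin{lem}[{\bf Carleman estimate}]\label{carl}
Let $\varphi\in C^2(S)$ be subharmonic with bounded gradient, and let $e^\varphi U\in H^1_0(S)$. Then
\begin{gather}
\int_S\Delta\varphi\,e^{2\varphi}|U|^2\le2\|e^\varphi\db U\|^2,\label{C1}\\
\|e^\varphi\nabla U\|\le2\|e^\varphi\db U\|+2\|e^\varphi U\nabla\varphi\|.\label{C2}
\end{gather}
If $e^{\tau t}U\in H^1_0(S)$ and $\tau\ge1$, then
\begin{equation}\label{C3}
\|U/d\|_\tau+\tau^{-1}\|\nabla U\|_\tau\le C\|\db U\|_\tau .
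\end{equation}
\end{lem}

\begin{proof}
These inequalities are classical. The operator $\mathcal D=e^\varphi\db e^{-\varphi}$ satisfies $[\mathcal D^*,\mathcal D]=\frac12\Delta\varphi$, which gives \eqref{C1}. For $W\in H^1_0(S)$ we have $\|\nabla W\|=2\|\db W\|$ and $\|W/d\|\le C\|\nabla W\|$. Take $W=e^\varphi U$ for \eqref{C2} and $W=e^{\tau\zeta}U$ for \eqref{C3}.
\end{proof}

\begin{prop}[{\bf Estimate for a sector}]\label{model}
Let $A^0$ be a model pair and $n\ge1$ an integer. There is $\tau\in\{n,n+\frac12\}$, depending only on $n$ and $a$, such that for $0<R\le\tau$
\[
\|Q\|_\tau\le CR\,\|dQ\|_\tau+\frac{C\tau}R\Big(\|\db w-A^0_1Q-A^0_2\ov Q\|_\tau+\|d\,\db Q\|_\tau\Big)
\]
whenever $e^{\tau t}w\in H^1_0(S)$ and $e^{\tau t}Q\in L^2(S)\cap H^1_{\rm loc}(S)$. The constant is independent of $A^0$.
\end{prop}

\begin{proof}
Let $s=\int_{-\pi/2}^{\pi/2}e^{2iay}dy\in[-\pi,\pi]$, and write $\Lambda=\tau+i\sigma$ with $\sigma\in\R$. If $n|s|\ge\frac14$, choose $\tau=n$. Then $\sin\pi\Lambda\pm s\Lambda$ has real part of modulus at least $\frac14$, and imaginary part of modulus at least $\sinh\pi|\sigma|-\pi|\sigma|$. If $n|s|<\frac14$, choose $\tau=n+\frac12$. Then the real part has modulus at least $\cosh\pi\sigma-\frac12$. In both cases
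\begin{equation}\label{gap}
|\sin\pi\Lambda\pm s\Lambda|\ge c\cosh\pi\sigma .
\end{equation}

By Hardy's inequality, the equation $\Delta u=4e^{\tau\zeta}\db Q$ has a solution $u\in H^1_0(S)$ with $\|\nabla u\|\le C\|d\,\db Q\|_\tau$. Put $Q_1=e^{-\tau\zeta}u_\zeta$. Then $Q_0=Q-Q_1$ is holomorphic, and
\[
\beta^{-1}\db w=e^{2i(ay+b)}Q_0+\ov{Q_0}+F,
\]
where $\|F\|_\tau+\|Q_1\|_\tau$ is at most $C$ times the expression in parentheses in the statement.

Let $\widehat U(\sigma,y)=\int e^{\Lambda t}U(t,y)\,dt$. This transform turns $\db$ into $\frac i2(\partial_y+i\Lambda)$. Thus the transforms of $Q_0$ and $\ov{Q_0}$ are $\alpha(\sigma)e^{-i\Lambda y}$ and $\alpha^*(\sigma)e^{i\Lambda y}$, where $\alpha^*(\sigma)=\ov{\alpha(-\sigma)}$. Multiply the transformed equation by $e^{i\Lambda y}$ and integrate in $y$. Since $w$ vanishes on $\partial S$, we obtain, with $f=-\int\widehat Fe^{i\Lambda y}dy$,
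\[
se^{2ib}\alpha+\frac{\sin\pi\Lambda}\Lambda\alpha^*=f,\qquad se^{-2ib}\alpha^*+\frac{\sin\pi\Lambda}\Lambda\alpha=f^* .
\]
The second equation is the first one at $-\sigma$, conjugated. The system is diagonal in the unknowns $e^{ib}\alpha\pm e^{-ib}\alpha^*$, so \eqref{gap} gives $|\alpha|\le C|\Lambda|(|f|+|f^*|)/\cosh\pi\sigma$. Now $\int e^{\pm2\sigma y}dy\approx\cosh(\pi\sigma)/(1+|\sigma|)$. Therefore
\[
\|\widehat Q_0(\sigma)\|_{L^2_y}\le C\Big(1+\frac\tau{1+|\sigma|}\Big)\big(\|\widehat F(\sigma)\|_{L^2_y}+\|\widehat F(-\sigma)\|_{L^2_y}\big).
\]
We use this when $1+|\sigma|\ge R$. When $1+|\sigma|<R$, the function $|\widehat Q_0|=|\alpha|e^{\sigma y}$ varies by a bounded factor on intervals of length $1/R$, so
\[
\|\widehat Q_0(\sigma)\|_{L^2_y}\le C\|\min\{1,Rd\}\widehat Q_0(\sigma)\|_{L^2_y}\le CR\|d\widehat Q(\sigma)\|_{L^2_y}+C\|\widehat Q_1(\sigma)\|_{L^2_y}.
\]
Plancherel's theorem completes the proof.
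\end{proof}

From here on $w,Q,G$ are the functions of Proposition \ref{system}, and $\tau\ge\tau_*$, where $\tau_*\ge2/c_1$ is a large constant to be fixed later. The integral of $|Z'|^2$ over $\{l<t<l+1\}$ is an area, comparable to $r(l)^2$. Hence $\|Q\|_\tau<\infty$ by \eqref{Z1}. The next estimate does not require $A$ to be close to a model pair.

\begin{lem}\label{energy}
We have $\|Q\|_\tau\le C\mathcal R$, where $\mathcal R=\tau\|dQ\|_\tau+\|d\,\db Q\|_\tau+\|G\|_\tau$.
\end{lem}

\begin{proof}
Let $p=\re(Q/Z')$, so that $\re\big(Q(A_1Q+A_2\ov Q)\big)=2A_2|Z'|^2p^2$. By \eqref{S1}, an integration by parts and \eqref{C3},
\begin{align*}
\|Z'p\|_\tau^2&\le C\Big|\int_Sw\,\db(e^{2\tau t}Q)\Big|+C\|Q\|_\tau\|G\|_\tau\\
&\le C\mathcal R\big(\|w/d\|_\tau+\|Q\|_\tau\big)\le C\mathcal R\big(\|Q\|_\tau+\mathcal R\big).
\end{align*}
Apply Lemma \ref{necas} with $s=-\infty$ and $U=(e^{\tau t}Q/Z')\circ Z^{-1}$. By \eqref{Z2} it gives $\|Q\|_\tau\le C(\|Z'p\|_\tau+\mathcal R)$, and the claim follows.
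\end{proof}

The following weight is constructed in the Appendix. Here and below $C_\delta\ge1$ may also depend on $\delta$, while $c_0$ and $C$ do not.

\begin{lem}\label{weight}
Let $0<\delta\le1$, $\ell=\log(e/\delta)$ and $|J|\le\delta$. There is $\psi\in C^2(S)$ with $|\nabla\psi|\le C_\delta$, $\Delta\psi\ge d^{-\gamma}/C_\delta$ and
\[
c_0\ell\min\{d,\delta\}\le\psi\le\tfrac12\rho+\min\{1,C\ell d\}.
\]
\end{lem}

We call $\tau\ge\tau_*$ \emph{admissible} if $\|Q\|_\tau>e^\tau\|G\|_\tau$. A nondegenerate compact interval is admissible if all its interior points are. If $Q\not\equiv0$, we define the barycenter
\[
T(\tau)=\frac d{d\tau}\log\|Q\|_\tau=\|Q\|_\tau^{-2}\int_St\,e^{2\tau t}|Q|^2 .
\]
It is continuous and increasing. By the form of $Q$ for $t<0$ and for $t>t^*+1$,
\begin{equation}\label{Trange}
-C\le T(\tau)\le t^*+1 .
\end{equation}

Let $I=[\tau^-,\tau^+]$ be admissible, with $16\le|I|\le\tau^-$. We set
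\[
J=T(I),\qquad m=\frac{|I|}4,\qquad\kappa=\frac{|I|}{\tau^-},\qquad\eta_J=\eta e^{-c_1t_J}.
\]
Let $\tau$ be any number within distance $1$ of the midpoint of $I$. Then $[\tau-m,\tau+m]\subset I$ and $\kappa/8\le m/\tau\le\kappa/4$. We multiply $(w,Q,G)$ by a constant so that $\|Q\|_\tau=1$. Then $\|Q\|_{\tau+m}\le e^{m\max J}$ and $\|Q\|_{\tau-m}\le e^{-m\min J}$, while
\[
e^{m\rho}\le1+e^{m(t-\max J)}+e^{m(\min J-t)} .
\]
Using admissibility, \eqref{S1} and \eqref{C3} at the three parameters $\tau$, $\tau\pm m$, we get
\begin{equation}\label{conc}
\|e^{m\rho}Q\|_\tau\le3,\qquad\|e^{m\rho}\nabla w\|_\tau\le C\tau,\qquad\|e^{m\rho}G\|_\tau\le3e^{-3\tau/4}.
\end{equation}
Also, by \eqref{S2},
\begin{equation}\label{S3}
|\db Q|\le d^{-\gamma}\big(\eta_Je^\rho|\nabla w|+G\big).
\end{equation}

\begin{prop}[{\bf Concentration at the boundary}]\label{layer}
For $0<\delta\le1$ there is $K_\delta\ge4$ such that, if $|J|\le\delta$, $m\ge K_\delta$ and $\eta_J\le\kappa/K_\delta$, then
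\[
\|dQ\|_\tau\le\frac C{m\log(e/\delta)},\qquad\|d\,\db Q\|_\tau\le C_\delta\frac{\eta_J}\kappa+e^{-\tau},\qquad\|w\|_\tau\le C_\delta m^{-1/4}.
\]
\end{prop}

\begin{proof}
Take $\psi$ from Lemma \ref{weight} and set
\[
M=c_0\ell m,\quad D=d+\frac1M,\quad\varphi=\tau t+m\psi+e^{-Md},\quad X=\|D^{-\gamma/2}e^\varphi Q\|.
\]
By \eqref{conc}, $X$ is finite and $\|e^\varphi G\|\le Ce^{-\tau/2}$. For large $K_\delta$ we thus have $M\ge10$ and $M\|e^\varphi G\|\le1$. Moreover $|\nabla\varphi|\le C_\delta\tau$ and
\[
\Delta\varphi\ge\mathcal W:=\frac m{C_\delta}D^{-\gamma}+\frac{M^2}2e^{-Md}\,\mathbf 1_{\{d\le1/2\}} .
\]

We first estimate $w$. The function $-\log D$ is convex in $y$, with gradient at most $M$. Hence \eqref{C1} with the weight $\varphi-\frac\gamma2\log D$, together with \eqref{S1}, gives $\|D^{-\gamma}e^\varphi w\|\le C_\delta m^{-1/2}(X+1)$. Then \eqref{C2} with the weight $\varphi-\gamma\log D$ gives
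\[
\|D^{-\gamma}e^\varphi\nabla w\|\le\big(CM^{\gamma/2}+C_\delta\tau m^{-1/2}\big)(X+1)\le C_\delta\tau m^{-1/2}(X+1).
\]
We use this where $\rho\le8$. Where $\rho>8$ we have $\rho+m\psi\le m\rho-m$, and we use \eqref{conc} and $D^{-\gamma}e^{-m}\le C_\delta m^{-1/2}$ instead. Altogether,
\begin{equation}\label{Y}
Y:=\|e^\rho D^{-\gamma}e^\varphi\nabla w\|\le C_\delta\tau m^{-1/2}(X+1).
\end{equation}

Next let $\chi(y)$ be a cutoff function equal to $0$ for $d\le1/M$ and to $1$ for $d\ge2/M$, with $|\chi'|\le CM$. On $\{d\le2/M\}$ we have $e^\varphi\le Ce^{\tau t+m\rho}$ and $\mathcal W\le CM^2$. On the support of $\chi$ we have $D\le2d$. Applying \eqref{C1} to $\chi Q$ and using \eqref{conc}--\eqref{Y}, we find
\[
\int_S\mathcal We^{2\varphi}|Q|^2\le CM^2+C\eta_J^2Y^2\le CM^2+C_\delta\Big(\frac{\eta_J}\kappa\Big)^2m(X+1)^2 .
\]
The left hand side is at least $mX^2/C_\delta$. For large $K_\delta$ we can absorb the last term, and obtain
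\begin{equation}\label{abs}
\int_S\mathcal We^{2\varphi}|Q|^2\le CM^2,\qquad X\le C_\delta m^{1/2},\qquad Y\le C_\delta\tau .
\end{equation}

On $\{d\le\delta/2\}$ we have $\mathcal We^{2m\psi}\ge\frac12M^2e^{Md}\ge\frac14M^4d^2$, so this set contributes at most $C/M$ to $\|dQ\|_\tau$. Its complement contributes at most $Ce^{-M\delta/2}X$, which is less than $1/M$ for large $K_\delta$. This proves the first inequality. Since $m\psi\ge M\delta d$, we have $d^{1-\gamma}\le D^{1-\gamma}\le C_\delta m^{-1}D^{-\gamma}e^{m\psi}$. The second inequality then follows from \eqref{S3} and \eqref{abs}. Finally, \eqref{C1} with the weight $\tau t+m\psi/2$ and the Cauchy-Schwarz inequality give
\[
m^{1/2}\|w\|_\tau\le C_\delta\big(\|e^{m\psi/2}Q\|_\tau+1\big)\le C_\delta(X^{1/2}+1)\le C_\delta m^{1/4}.\qedhere
\]
\end{proof}

\section{Three spheres inequality at the boundary and proof of the main theorems}\label{s5}

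We keep the notation introduced before Proposition \ref{layer}, and set $m_0=4K_1$.

\begin{prop}\label{one}
The constants $\eta$, $\tau_*$ and $\delta_0\in(0,1)$ can be fixed so that the following holds for every admissible $I$ with $m_0\le|I|\le\tau^-$.
\begin{enumerate}[(i)]
\item If $\kappa=1$, then $|J|>\delta_0$.
\item If $|I|=m_0$ or $|J|\le1$, then $\kappa\le C\big(E(J)+e^{-ct_J}\big)$.
\item If $|I|=m_0$ or $|J|\le1$, and \eqref{om} holds, then
\[
\kappa\le C\omega(e^{-ct_J})\qquad\text{and}\qquad\kappa\le C\omega\big((\tau^-)^{-c}\big)+Ce^{-ct_J}.
\]
\end{enumerate}
Increasing $\tau_*$ does not affect the other constants.
\end{prop}

\begin{proof}
(i) Suppose that $\kappa=1$ and $|J|\le\delta$, with $\eta\le1/K_\delta$ and $\tau_*\ge4K_\delta$. Lemma \ref{energy} and Proposition \ref{layer} give
\[
1\le\frac C{\log(e/\delta)}+C_\delta\eta+Ce^{-\tau_*}.
\]
This is false if we choose first $\delta=\delta_0$ small, then $\eta$ small and $\tau_*$ large.

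(ii) We may assume that $\eta_J\le\kappa/K_1$, since otherwise (ii) and (iii) are immediate. Then
\begin{equation}\label{both}
\|dQ\|_\tau\le\frac Cm,\qquad\|d\,\db Q\|_\tau\le C\frac{\eta_J}\kappa+e^{-\tau}.
\end{equation}
If $|J|\le1$ this is Proposition \ref{layer} with $\delta=1$. If $|I|=m_0$, then $\kappa\approx1/\tau$, and \eqref{both} follows from \eqref{conc} and \eqref{S3}.

Given a model pair, choose $\tau$ by Proposition \ref{model}, with $n$ the integer part of the midpoint of $I$. Take $R=cm$, with $c$ so small that the term $CR\|dQ\|_\tau$ is at most $\frac12$. By \eqref{S1}, \eqref{conc} and \eqref{both},
\[
\kappa\le C\Big(\|e^{-\rho}(A-A^0)\|_{L^\infty}+\frac{\eta_J}\kappa+e^{-\tau}\Big).
\]
Since $\kappa\ge1/\tau$, the last term is absorbed for large $\tau_*$. Hence $\kappa\le C(E(J)+\eta_J^{1/2})$.

(iii) The first bound follows from (ii) and Proposition \ref{conf}(ii). The second is clear if $m\le\sqrt\tau$, so let $m>\sqrt\tau$. For large $\tau_*$ this implies $|I|>m_0$, hence $|J|\le1$.

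Put $h=m^{-1/8}$. Choose real functions $\chi_l$, with supports of diameter at most $h$, such that $\sum\chi_l^2=1$ and $\sum|\nabla\chi_l|^2\le Ch^{-2}$ on $S$. The value of $A$ at a point of the support of $\chi_l$ is a model pair with $a=0$. We can therefore apply Proposition \ref{model} to all the pairs $(\chi_lw,\chi_lQ)$ with the same $\tau$ and with $R=cm$. Squaring, summing and using Proposition \ref{conf}(ii), we get
\[
\kappa\le C\Big(\omega(h^c)+\|\mathbf 1_{\{t<1\}}Q\|_\tau+\frac{\|w\|_\tau+\|dQ\|_\tau}h+\frac{\eta_J}\kappa+e^{-\tau}\Big).
\]
The second term is at most $Ce^{-t_J}$ by \eqref{conc}, and the third is at most $Ch$ by Proposition \ref{layer}. As $h\le\tau^{-1/16}$, we conclude as in (ii).
\end{proof}

We now sum these bounds. Let $\varpi(t)=\omega(e^{-ct})$, with $c$ as in (iii). For $q=0,1$, condition $(D_q)$ is equivalent to
\begin{equation}\label{Dq}
\sup_{R>0}\int_R^{e^R}t^q\varpi(t)\,dt<\infty .
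\end{equation}
The value of $c$ is irrelevant here, because for large $R$ a fixed dilate of $[R,e^R]$ is covered by two intervals of the same form. Integrating over $[t/2,t]$, we see that \eqref{Dq} implies $\varpi(t)\le Ct^{-q-1}$. In particular \eqref{D1} implies the Dini condition, so Proposition \ref{conf}(iii) applies.

\begin{prop}\label{count}
Let $[\tau',\tau'']$ be admissible.
\begin{enumerate}[(i)]
\item We have $\tau''\le C\tau'\exp\big(C\mathcal S(r(t^*))\big)$.
\item Under \eqref{om} and \eqref{D0}, we have $\tau''\le C\tau'$.
\item Under \eqref{om} and \eqref{D1}, or under \eqref{M1}, there is $\tau\in[\tau',\tau'']$ such that $\tau\ge\tau''-2m_0$ and $\|Q\|_\tau\le e^{C\tau''}\|Q\|_{\tau'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau_0=\tau'$. As long as $\tau''-\tau_j\ge m_0$, let $\tau_{j+1}$ be the largest $\tau$ in $[\tau_j+m_0,\min\{2\tau_j,\tau''\}]$ such that $\tau=\tau_j+m_0$ or $T(\tau)\le T(\tau_j)+1$. The process stops at some $\tau_n>\tau''-m_0$. Put
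\[
t_j=T(\tau_j),\qquad J_j=[t_j,t_{j+1}],\qquad\kappa_j=\frac{\tau_{j+1}-\tau_j}{\tau_j}.
\]
Parts (ii) and (iii) of Proposition \ref{one} apply to each $[\tau_j,\tau_{j+1}]$. For $j<n-1$, maximality gives $|J_j|\ge1$ or $\kappa_j=1$. Thus
\begin{equation}\label{sep}
t_{j+1}-t_j\ge\delta_0\quad(j<n-1),\qquad\tau_j\le\tau'\exp\sum_{k<j}\kappa_k\quad(j\le n).
\end{equation}

By Propositions \ref{one}(ii) and \ref{conf}(i), and by \eqref{Trange},
\[
\kappa_j\le Ce^{-ct_j}+C\sum_{l\in\mathbb Z}e^{-\dist(l,J_j)/2}o_l .
\]
By \eqref{sep}, $\sum_je^{-\dist(l,J_j)/4}\le C$ for each $l$. By \eqref{Trange}, the indices $l\notin[0,t^*]$ contribute at most $C$ to $\sum\kappa_j$. Hence $\sum\kappa_j\le C+C\mathcal S(r(t^*))$, which proves (i).

We claim that
\begin{equation}\label{mom}
\sum_{j<n}(1+|t_j|)^q\kappa_j\le C
\end{equation}
holds with $q=1$ under \eqref{M1}, and with $q\in\{0,1\}$ under \eqref{om} and $(D_q)$. In the first case this follows in the same way, since $|t_j|\le C+l_++\dist(l,J_j)$. In the second case Proposition \ref{one}(iii) reads
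\begin{equation}\label{kj}
\frac1{\tau_j}\le\kappa_j\le C\varpi(t_j),\qquad\kappa_j\le C\varpi(\log\tau_j)+Ce^{-ct_j}.
\end{equation}
As $\varpi(t)\le C/t$, the first inequality gives $t_j\le C\tau_j$. Consider for the moment only the indices with $\tau_j\le(\tau')^2$. By \eqref{sep} and the second inequality, those with $t_j\le1+\log\tau'$ contribute to \eqref{mom} at most
\[
C+C(\log\tau')^{q+1}\varpi(\log\tau')\le C .
\]
By \eqref{sep}, the first inequality and \eqref{Dq}, the others contribute at most
\[
C\int_{\log\tau'}^{C(\tau')^2}t^q\varpi(t)\,dt\le C .
\]
Consequently $\tau_j\le(\tau')^2$ implies $\tau_{j+1}\le C\tau'$. If $\tau_*$ is large, induction shows that no index was omitted. This proves \eqref{mom}, and (ii) follows.

For (iii), take $\tau=\tau_{n-1}$ if $n\ge1$ and $\tau_n-\tau_{n-1}=m_0$, and $\tau=\tau_n$ otherwise. Let $\tau_{j+1}\le\tau$. If $|J_j|\le1$, the integral of $T$ over $[\tau_j,\tau_{j+1}]$ is at most $\tau''\kappa_j(1+|t_j|)$. If $|J_j|>1$, then $\tau_{j+1}-\tau_j=m_0$ and $j+1<n$, so this integral is at most $m_0|t_{j+1}|\le\tau''\kappa_{j+1}|t_{j+1}|$. By \eqref{mom}, $\int_{\tau'}^\tau T\le C\tau''$.
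\end{proof}

\begin{proof}[Proof of Theorem \ref{lip} and of sufficiency in Theorem \ref{main}]
By \eqref{GH}, \eqref{C3} and \eqref{S1}, for $1\le s\le t^*$,
\begin{equation}\label{HQ}
e^{\tau s}H(s)\le C\tau\Big(\|Q\|_\tau+e^\tau\big(H(0)+e^{\tau t^*}H(t^*)\big)\Big).
\end{equation}
Hence, if $\tau_*$ is large and $\tau\ge\tau_*$ is not admissible,
\begin{equation}\label{nonadm}
e^{\tau s}H(s)\le e^{3\tau}\big(H(0)+e^{\tau t^*}H(t^*)\big).
\end{equation}

\emph{Doubling.} Assume first that $V(c)>0$, with $c$ small. By \eqref{HV}, $H(4)>0$ and
\[
\ov\tau:=\tau_*+\log\frac{2H(0)}{H(4)}\le\log(C\mathcal F).
\]
If $\tau\ge\ov\tau$ is not admissible, then \eqref{nonadm} with $s=4$ gives
\begin{equation}\label{low}
H(0)\le e^{\tau t^*}H(t^*).
\end{equation}
Inserting this in \eqref{nonadm}, we get $H(s)\le2e^{\tau(t^*-s+3)}H(t^*)$. Given $r<c$, use \eqref{Z1} and \eqref{HV} to choose $4\le s\le t^*\le s+C$ with $r(t^*)\approx r$, $V(2r)\le Cr^4H(s)^2$ and $r^4H(t^*)^2\le CV(r)$. Then $V(2r)\le e^{C\tau}V(r)$. By Proposition \ref{count} there is a non-admissible $\tau\ge\ov\tau$ with $\tau\le C\ov\tau e^{C\mathcal S(r)}$, and one with $\tau\le C\ov\tau$ under \eqref{om} and \eqref{D0}. This proves \eqref{master} and \eqref{DB}.

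In particular, under the standing hypotheses alone, a solution vanishing near $0$ vanishes in $B_{cr_0}\cap\Omega_{r_0}$. We deduce that $v\not\equiv0$ cannot vanish on an open set. Otherwise there is a closed disc in $\Omega_1$ which meets the support of $v$ in exactly one point $x_0$, lying on its boundary. Apply the statement just proved to the exterior of the disc, at boundary points $x\ne x_0$, with a radius independent of $x$. Letting $x\to x_0$, we find that $v$ vanishes near $x_0$, a contradiction. Thus $V(c)>0$ whenever $v\not\equiv0$.

\emph{Three spheres.} Assume \eqref{M1}, or \eqref{om} and \eqref{D1}, and let $v\not\equiv0$. Define $\tau''\ge0$ by $e^{\tau''t^*}H(t^*)=H(0)$. We claim that
\begin{equation}\label{three}
H(s)\le e^{Cs}e^{-\tau''(s-C)}H(0)\qquad\text{for }1\le s\le t^* .
\end{equation}
This is trivial if $\tau''\le C\tau_*$. Otherwise, by Proposition \ref{count}(i) or (ii), there is a largest non-admissible $\tau'\in[\tau_*,\tau'']$. By \eqref{GH}, $\|Q\|_{\tau'}\le Ce^{2\tau'}H(0)$. Proposition \ref{count}(iii) gives $\tau\in[\tau''-2m_0,\tau'']$ with $\|Q\|_\tau\le e^{C\tau''}H(0)$; if $\tau'=\tau''$, take $\tau=\tau'$. Now \eqref{HQ} yields \eqref{three}.

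Given $r_1<r_2<c$, let $a$ be as in Proposition \ref{conf}(iii), and define $s,t^*$ by $as=\log\frac1{r_2}-C'$ and $at^*=\log\frac1{r_1}+C'$. For large $C'$, \eqref{HV} gives
\[
V(r_2)\le CH(s)^2,\qquad H(t^*)^2\le Cr_1^{-4}V(r_1),\qquad H(0)^2\le CV(1).
\]
For small $c$ we have $s\ge4$ and $(s-C)/t^*\ge\theta$. Hence \eqref{three} gives $H(s)\le e^{Cs}H(t^*)^\theta H(0)^{1-\theta}$. Since $r_1^{-\theta}=c/r_2$, we obtain \eqref{TS}.

\emph{The SUCPB.} Assume \eqref{om}, and let $v\not\equiv0$ vanish to infinite order. Then $H(t)$ decays faster than any exponential. By \eqref{low}, each interval $[\ov\tau,\tau'']$ is admissible once $t^*$ is large. Partition it as in the proof of Proposition \ref{count}. Since $\tau_{j+1}\le2\tau_j$, both $n$ and $t_{n-1}$ tend to infinity with $\tau''$.

Let $W(t)=\int_0^t\varpi$. Given $t\ge0$, take $\tau''$ so large that $t_{n-1}\ge t$, and let $j$ be the first index with $t_j\ge t$. By \eqref{sep} and \eqref{kj}, which require only \eqref{om},
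\[
\tau_j\le C\ov\tau e^{CW(t)},\qquad W'(t)\ge\varpi(t_j)\ge\frac c{\tau_j}.
\]
Thus $(e^{CW})'\ge c/\ov\tau$ on $[0,\infty)$, and $\liminf_{t\to\infty}W(t)/\log t>0$. This is the negation of \eqref{U}.
\end{proof}

Necessity rests on the following construction, proved in the Appendix.

\begin{prop}[{\bf Biharmonic functions with prescribed decay}]\label{ex}
There are absolute constants $\eta_0\in(0,1)$ and $C$ with the following property. Let $K$ be a positive integer or $\infty$, let $N_0>0$ and, for $1\le k\le K$, let $a_k\ge0$, $n_k=a_kN_{k-1}$ and $N_k=N_{k-1}+n_k$. If $K<\infty$, assume that $N_K$ is an integer. Suppose that, for $0\le k\le K$,
\begin{equation}\label{bk}
b_k:=\sum_{1\le j\le K}2^{-|j-k|}a_j+\sum_{k\le j\le K}\frac1{N_j}\le\min\Big\{\eta_0,\ M_2\,\omega\Big(\frac{e^{-k}}{N_k}\Big)\Big\}.
\end{equation}
Then there is $g$ with $g(0)=g'(0)=0$, $|g'|\le1$ and $|g'(s)-g'(s')|\le CM_2\,\omega(|s-s'|)$, and there is a biharmonic function $v$ in $\{x_2>g(x_1)\}$, which belongs to $H^2(\Omega_1)$ for every $M_0$ and is clamped on $\Gamma_1$, such that for $t\ge0$
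\begin{equation}\label{size}
\Big|\frac12\log V(e^{-t})+N_0t+\sum_jn_j(t-j)_+\Big|\le C\big(N_{\min\{\lfloor t\rfloor,K\}}+t\big).
\end{equation}
If $K=\infty$, then $v$ vanishes to infinite order at $0$.
\end{prop}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Write $\omega_*(t)=\omega(e^{-t})$.

\emph{Parts (i) and (ii).} Suppose that \eqref{TS} (case $q=1$) or \eqref{DB} (case $q=0$) holds with uniform constants for $\Delta^2v=0$ and $M_0=1$. Let $R$ be large and $a_k=c_*\omega_*(k+3R)$, where $c_*$ is a small absolute constant. We shall prove that
\begin{equation}\label{goal}
\sum_{1\le k\le e^{R/4}}k^qa_k\le C,
\end{equation}
with $C$ independent of $R$. This bounds the integral of $t^q\omega_*$ over $[6R,e^{R/4}]$. For large $R'$, two such intervals cover $[R',e^{R'}]$, so $(D_q)$ follows.

The terms with $a_k<e^{-R/2}$ contribute at most $1$ to \eqref{goal}. We may thus assume $a_1\ge e^{-R/2}$. Let $K$ be the largest integer with
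\[
K\le e^{R/4},\qquad a_K\ge e^{-R/2},\qquad\sum_{k\le K}a_k\le R/2 .
\]
Choose $N_0\in[e^R,2e^R]$ so that $N_K$ is an integer. Then $N_K\le e^{2R}$. Splitting the first sum in \eqref{bk} at $j=k-R$, we get
\[
b_k\le3c_*\omega_*(k+2R)+2^{1-R}+2e^{-3R/4}\le4c_*\omega_*(k+2R).
\]
Thus \eqref{bk} holds with $M_2=4c_*$. For small $c_*$, Proposition \ref{ex} gives a boundary satisfying \eqref{om} with $M_0=1$.

Let $q=0$. By \eqref{size}, $\log\mathcal F\le CN_0$, and iterating \eqref{DB} gives $-\log V(e^{-t})\le CN_0(1+t)$. Letting $t\to\infty$ in \eqref{size}, we find $N_K\le CN_0$. Hence $\sum_{k\le K}a_k\le C$.

Let $q=1$. Take $r_2=e^{-t}$ in \eqref{TS}, with $t=K+\log(e/c)$, and let $r_1\to0$. Since $t\le CN_K$, \eqref{size} gives
\[
-N_Kt+\sum_kkn_k\le-N_K\Big(t-\log\frac1c\Big)+CN_K,
\]
that is, $\sum kn_k\le C'N_K$. The indices $k>2C'$ then contribute at most $N_K/2$ to $N_K$, so $N_K\le CN_0$. As $n_k\ge a_kN_0$, we get $\sum_{k\le K}ka_k\le C$.

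In both cases, for large $R$, the integer $K+1$ satisfies the third condition in the definition of $K$. It therefore violates one of the first two, and \eqref{goal} follows.

\emph{Part (iii).} If \eqref{U} fails, there is $\epsilon>0$ such that $W(t):=\int_0^t\omega_*\ge\epsilon\log t$ for large $t$. Since $W(t+1/\omega_*(t))\le W(t)+1$, it follows that
\begin{equation}\label{wlow}
\omega_*(t)\ge ce^{-W(t)/\epsilon}\qquad(t\ge0).
\end{equation}
As $W(t)=o(t)$, this implies $2^{-k/2}\le C\omega_*(2k)$. Let $K=\infty$ and $a_k=\min\{\eta_0/6,\ 24\,\omega_*(4k)/\epsilon\}$. Using $\log(1+a_k)\ge a_k/2$, we get $N_j\ge cN_0e^{3W(4j)/\epsilon}$. By \eqref{wlow}, for $j\ge k$,
\[
\frac1{N_j}\le\frac{C\omega_*(4k)}{N_0(1+j)^2}.
\]
Fix $N_0$ large. Then $b_k\le\eta_0$ and, splitting the first sum in \eqref{bk} at $j=k/2$, also $b_k\le C\omega_*(2k)$. Finally $N_k\le N_0e^k$, so $\omega_*(2k)\le N_0\,\omega(e^{-k}/N_k)$. Proposition \ref{ex} gives a counterexample to \eqref{sucpb} which satisfies \eqref{om} for some $M_0$.
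\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{conf}]
Let $f$ map the upper half plane $\C_+$ conformally onto $\Omega$, with $f(0)=0$, $f(\infty)=\infty$ and $|f(i)|=\varrho$. Set $Z(\zeta)=f(ie^{-\zeta})$. We use two known facts.

First, $\Omega$ is the image of $\C_+$ under a bi-Lipschitz map of the plane. Hence $f$ extends to a quasiconformal map of the plane with dilatation controlled by $M_0$, and by \cite[Chapter 3]{AIM}
\begin{equation}\label{qs}
\frac{|f(\xi_1)-f(\xi)|}{|f(\xi_2)-f(\xi)|}\le C\max\{s^{c_1},s^{1/c_1}\},\qquad s=\frac{|\xi_1-\xi|}{|\xi_2-\xi|}.
\end{equation}
Second, by \cite[Theorem 1.1]{Ke}, $f$ is locally absolutely continuous on $\R$, null sets of $\R$ and of $\partial\Omega$ correspond, $|\arg f'|\le\arctan M_0$ in $\C_+$, and $\arg f'$ has boundary values $\arctan g'(\re f)$ almost everywhere.

Inequality \eqref{qs} gives \eqref{Z1} and $\dist(Z(t),\partial\Omega)\approx r(t)$. Koebe's theorem gives $\dist(Z,\partial\Omega)\approx d|Z'|$, hence $|Z'(t)|\approx r(t)$. Let $\gamma=\frac2\pi\arctan M_0$. The function $(f')^{1/\gamma}$ has nonnegative real part, so $|f''/f'|\le\gamma/\im\xi$ by the Schwarz-Pick lemma. Integrating along circles centered at $0$, we obtain \eqref{Z2}.

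We have $A_1=A_2e^{2i\Theta}$, where $\Theta=-\arg Z'=\frac\pi2+y-\arg f'(ie^{-\zeta})$ is bounded and harmonic. By the Poisson formula, every bounded harmonic function $u$ in $S$ satisfies
\begin{equation}\label{poi}
|u(t+iy)|\le C\sum_{k\in\mathbb Z}e^{-|k-t|}\,\|u\|_{L^\infty(\partial S\cap\{|\re\zeta-k|<1\})}.
\end{equation}

(i) Let $o_l$ be the sum of the oscillations of $\Theta(\cdot,\frac\pi2)$, $\Theta(\cdot,-\frac\pi2)$ and $A_2$ over $\{|t-l|<1\}$. On $\partial\Omega$ we have $|x_1|\approx|z|$. So \eqref{Z1} gives, for $l\ge0$,
\[
o_l\le Cr(l)+C\sum_{k\ge0,\ |k+\log r(l)|\le C}\varepsilon_k .
\]
Each $k$ occurs for a bounded number of $l$, and then $1+l\le C(1+k)$. This proves the bounds on the two sums.

Choose an integer $l_0$ with $\rho(l_0)\le1$. Choose a model pair such that $b\pm a\pi/2$ and $\beta$ lie in the essential ranges of $\Theta(\cdot,\pm\frac\pi2)$ and $A_2$ on $\{|t-l_0|<1\}$. By \eqref{poi} for $\Theta-ay-b$,
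\[
|A-A^0|\le C\sum_ke^{-|k-t|}\sum_{l\text{ between }k\text{ and }l_0}o_l .
\]
In the inner sum $\rho(l)\le\rho(t)+|k-t|+1$. The bound for $E(J)$ follows.

(ii) Take $a=1$, $b=\frac\pi2-\arctan g'(0)$ and $\beta=1/(2B(0))$. By \eqref{om}, \eqref{Z1} and \eqref{poi}, both $|\Theta-ay-b|$ and $|A-A^0|$ are at most $C\omega(e^{-ct_+})$. This gives the bound for $E(J)$.

Let $h=|\zeta-\zeta'|$ be small. By \eqref{qs}, $|Z(\zeta)-Z(\zeta')|\le Ch^{c_1}$ on $\ov S\cap\{t\ge-1\}$. This gives the required continuity of $A_2$ and of the boundary values of $\Theta$. If $d(\zeta)\ge\sqrt h$, the interior gradient estimate gives $|\Theta(\zeta)-\Theta(\zeta')|\le C\sqrt h$. Otherwise let $\zeta_0\in\partial S$ be nearest to $\zeta$. The part of $\partial S$ at distance more than $h^{1/4}$ from $\zeta_0$ has harmonic measure $O(h^{1/4})$ at $\zeta$ and at $\zeta'$. Hence both values of $\Theta$ differ from $\Theta(\zeta_0)$ by at most $C\omega(h^c)$.

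(iii) In both cases there are $a,b$ such that
\[
\sum_{l\ge0}\ \sup_{|t-l|<2}|\Theta-ay-b|\le C .
\]
Under \eqref{om} this follows from the proof of (ii). Under \eqref{M1}, take for $b\pm a\pi/2$ the essential limits of $\Theta(t,\pm\frac\pi2)$ as $t\to\infty$, and use \eqref{poi} and $\sum_{l\ge0}(1+l)o_l\le C$. Since $\partial_t\log|Z'|=-\partial_y\Theta$, the interior gradient estimate gives $\int_0^\infty|\partial_t\log|Z'(t)|+a|\,dt\le C$. The bounds on $a$ follow from \eqref{Z1}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
After a translation, $J\subset[-\delta,\delta]$. Let $k(t)$ be smooth and even, with $k=0$ on $[0,\delta]$, $k'=\frac12$ on $[2\delta,\infty)$ and $0\le k''\le1/\delta$. Then $k\le\rho/2$. The harmonic function with values $k$ on both sides of $S$ is
\[
u(t,y)=\int_0^\infty\big(k(t+s)+k(t-s)\big)\mathcal P(s,y)\,ds,\qquad\mathcal P(s,y)=\frac{d\cosh s}{\pi(\sinh^2s+d^2)} .
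\]
Here $\int_\R\mathcal P\,ds=1$ and, since $t^2-y^2$ is harmonic, $\int_\R s^2\mathcal P\,ds\le\pi^2/4$. From
\[
0\le k(t+s)+k(t-s)-2k(t)\le\min\{s^2/\delta,\ s\}
\]
we deduce $0\le u-k\le\min\{1,C\ell d\}$. The function $u-k$ vanishes on $\partial S$ and its Laplacian is bounded by $1/\delta$, so $|\nabla u|\le C_\delta$. By convexity, $k(t+s)+k(t-s)\ge2k(s)\ge s/2$ for $s\ge4\delta$. Therefore
\[
u\ge cd\int_{4\max\{d,\delta\}}^{4e}\frac{ds}s\ge c\ell\min\{d,\delta\}.
\]
Let $u_1(y)$ solve $u_1''=-d^{-\gamma}$, $u_1(\pm\frac\pi2)=0$. Since $\gamma<1$, the function $u_1$ is Lipschitz and $0\le u_1\le Cd$. For small $c'$, the function $\psi=u-c'\delta u_1$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
All constants in this proof are absolute, and $\eta_0$ is small. Note that $a_j\le\eta_0$ and $N_0\ge1/\eta_0$.

\emph{The potential.} Let $s_j=e^{-j}$ and, for $\xi\in\ov{\C_+}\setminus\{0\}$,
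\[
\Phi(\xi)=\xi^{N_0}\prod_j\Big(\frac\xi{\xi+is_j}\Big)^{n_j},\qquad\mathcal N(\xi)=\frac{\xi\Phi'}\Phi=N_0+\sum_j\frac{in_js_j}{\xi+is_j}.
\]
The product converges because $N_j\le N_0(1+\eta_0)^j$. Let $R_k=\{\xi\in\ov{\C_+}:e^{-3}s_k\le|\xi|\le e^3s_k\}$, where the lower bound is dropped if $k=K<\infty$. Each point lies in at most eight of these sets. We have $\sum_jn_je^{-|j-k|}\le N_kb_k$, and on the real axis $(\arg\Phi)'=\sum_jn_js_j/(x^2+s_j^2)$. Hence, for $1\le l\le3$,
\begin{equation}\label{Nest}
\begin{aligned}
|\mathcal N-N_k|+s_k^l|\mathcal N^{(l)}|&\le CN_kb_k&&\text{on }R_k,\\
s_k^l|(\arg\Phi)^{(l)}|&\le CN_kb_k&&\text{on }R_k\cap\R\setminus\{0\}.
\end{aligned}
\end{equation}
On the real axis define
\[
U=\Phi/\ov{\Phi'}=xe^{2i\arg\Phi}/\ov{\mathcal N}.
\]
If $K<\infty$, then $U$ is smooth at $0$, because $N_K$ is an integer. Choose cutoff functions $\chi_k$, $0\le k\le K$, with $|\chi_k^{(l)}|\le Cs_k^{-l}$ and $\sum\chi_k=1$ on $\{0<|x|\le5\}$. We take $\chi_k$ supported in $\{e^{-2}s_k\le|x|\le e^2s_k\}$, again without the lower bound if $k=K$. Let $U_k=\chi_kU$ and $\ell_k=s_k/(N_kb_k)$. Then $s_k/N_k\le\ell_k\le s_k$, and \eqref{Nest} gives
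\begin{equation}\label{Uk}
|U_k^{(l)}|\le Cb_k\ell_k^{1-l}\quad(0\le l\le3),\qquad\|U_k\|_{L^1}\le Cs_k^2/N_k .
\end{equation}

\emph{The equation for the conformal map.} For a bounded holomorphic function $u$ in $\C_+$ set
\[
\mathcal K_ku(\xi)=\frac1{2\pi i}\int_\R\frac{U_k(x)\ov{u(x)}}{(x-\xi)^2}\,dx,\qquad\xi\in\C_+ .
\]
Suppose $\|u\|_\infty\le2$, and write $y=\im\xi$. By Cauchy's theorem, $\int\ov{u(x)}(x-\xi)^{-l}dx=0$ for $l\ge2$. In the formula for $(\mathcal K_ku)''$ we may therefore subtract from $U_k$ its quadratic Taylor polynomial at $\re\xi$. By \eqref{Uk}, the remainder is at most $Cb_k\ell_k(|x-\re\xi|/\ell_k)^{5/2}$. Thus
\[
|(\mathcal K_ku)''|\le Cb_k\ell_ky^{-3}\min\{1,(y/\ell_k)^{5/2}\}.
\]
Integrating twice from $y=\infty$, we obtain
\begin{equation}\label{near}
|\mathcal K_ku|+\ell_k|(\mathcal K_ku)'|\le Cb_k\qquad\text{in }\C_+ .
\end{equation}
Points outside $R_k$ are at distance at least $cs_k$ from the support of $U_k$. So for $\xi,\xi'\notin R_k$,
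\begin{equation}\label{far}
|\mathcal K_ku(\xi)|\le\frac C{N_k},\qquad|\mathcal K_ku(\xi)-\mathcal K_ku(\xi')|\le\frac C{N_k}\min\Big\{1,\frac{|\xi-\xi'|}{s_k}\Big\}.
\end{equation}
By \eqref{bk}, \eqref{near} and \eqref{far}, the series $\mathcal Ku=\sum_k\mathcal K_ku$ converges uniformly, and the real-linear operator $\mathcal K$ has norm at most $C\eta_0$ on $H^\infty(\C_+)$. Hence the equation
\[
u+\mathcal Ku=1
\]
has a solution with $\|u-1\|_\infty\le C\eta_0$.

We claim that $|u(\xi)-u(\xi')|\le CM_2\,\omega(h)$, where $h=|\xi-\xi'|$. By \eqref{bk} and concavity, for every $k$,
\[
b_k\min\{1,h/s_k\}\le b_k\min\{1,h/\ell_k\}\le M_2\,\omega(h).
\]
Together with \eqref{near}, this controls the at most sixteen terms $\mathcal K_ju$ for which $R_j$ contains $\xi$ or $\xi'$. For the other terms, let $k$ be the first index with $s_k\le h$, or $k=K$ if there is none. The numbers $N_js_j$ decrease geometrically, so
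\[
\sum_j\frac1{N_j}\min\{1,h/s_j\}\le Cb_k\min\{1,h/s_k\}.
\]
The claim now follows from \eqref{far}.

Let $f(\xi)=\int_0^\xi u$. Since $f'$ is uniformly close to $1$, $f$ is a bi-Lipschitz conformal map of $\C_+$ onto a domain $\{x_2>g(x_1)\}$, and $g'(\re f)=\im u/\re u$ on $\R$. Thus $|g'|\le C\eta_0$, and $g'$ has the stated modulus of continuity. A rotation by an angle $O(\eta_0)$, made at the end, gives $g'(0)=0$.

\emph{The solution.} Let $\widetilde U=\sum U_k$ and $\mathcal C(\xi)=\frac1{2\pi i}\int\widetilde U\,\ov u\,(x-\xi)^{-1}dx$ for $\xi\notin\R$. In $\C_+$ we have $\mathcal C'=\mathcal Ku$, so $\mathcal C$ is bounded and Lipschitz there, and $f=\xi-\mathcal C+\mathcal C(i0)$. The function
\[
\Psi(\xi)=\xi-\ov{\mathcal C(\ov\xi)}+\ov{\mathcal C(i0)}
\]
is holomorphic in $\C_+$. By Plemelj's formula, its boundary values are $\ov f+\ov{\widetilde U}f'$. Now $\ov{\mathcal C(\ov\xi)}$ belongs to the Hardy space $H^2$ and has bounded continuous boundary values. Hence $\Psi$ is continuous on $\ov{\C_+}$ and $|\Psi-\xi|\le C$. Define
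\[
\phi=\Phi\circ f^{-1},\qquad v(z)=\re\Big(\ov z\,\phi(z)-\int_0^z(\Psi\circ f^{-1})\,\phi'\Big).
\]
Then $\Delta v=4\re\phi'$, so $v$ is biharmonic, and
\[
2v_z\circ f=\ov\Phi+(\ov f-\Psi)\frac{\Phi'}{f'} .
\]
The right hand side is continuous on $\ov{\C_+}$, and on $[-5,5]$ it equals $\ov\Phi-\ov U\Phi'=0$. As $v(0)=0$, both $v$ and $\nabla v$ vanish on $f([-5,5])$. The extension of $v_z$ by zero across this arc is continuous. By Green's formula its $\bar z$-derivative is locally bounded, so it belongs to $H^1_{\rm loc}$. Thus $v\in H^2(\Omega_1)$.

\emph{The size of $v$.} Fix $t\ge0$, and let $k=\min\{\lfloor t\rfloor,K\}$ and $\mathcal Y=N_0t+\sum n_j(t-j)_+$. For $|\xi|\le2$ we have
\[
|\nabla v\circ f|\le C(|\Phi|+|\Phi'|)\le\frac{CN_0|\Phi|}{|\xi|^2},\qquad|\Phi|\le|\xi|^{N_0}\prod_j\min\Big\{1,\frac{|\xi|}{s_j}\Big\}^{n_j}.
\]
Taking $|\xi|\le2e^{-t}$, we get $\frac12\log V(e^{-t})\le-\mathcal Y+C(N_k+t)$. If $K=\infty$, then $N_j\to\infty$ by \eqref{bk}, and the same inequalities show that $v$ vanishes to infinite order.

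For the lower bound take $\xi=ie^{-t}/4\in R_k$. Then
\[
\log|\Phi(\xi)|=-N_0(t+\log4)-\sum_jn_j\log(1+4e^{t-j})\ge-\mathcal Y-CN_k,
\]
and
\[
\phi''(f(\xi))=\frac{\mathcal N\,\Phi}{\xi^2f'^2}\Big(\mathcal N-1+\frac{\xi\mathcal N'}{\mathcal N}-\frac{\xi f''}{f'}\Big).
\]
The last two terms in parentheses are bounded, by \eqref{Nest} and Cauchy's estimate, while $|\mathcal N|\ge N_0/2$ is large. Hence $|\nabla\Delta v|=4|\phi''|\ge|\Phi(\xi)|$ at $f(\xi)$. The interior estimate for biharmonic functions, on the disc of center $f(\xi)$ and radius $ce^{-t}$, gives $|\Phi(\xi)|\le Ce^{4t}V(e^{-t})^{1/2}$. This completes the proof of \eqref{size}.
\end{proof}

\end{document}
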